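\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Maximal sections of the regular simplex at all distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$ and every $t\ge0$ we find all hyperplanes at distance $t$ from the centroid which cut the regular $n$-simplex in a section of maximal volume. Beyond the inradius, the maximal normal first moves along an explicit curve. It then points successively to the centroids of the faces of dimension $n-2,n-3,\dots,0$, with explicit transition distances. In particular, the direction of a vertex is maximal exactly from a distance $t_1\sim2.6363/n$ on. This was previously known for distances above $\sqrt{(n-2)/(3(n+1))}$.
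\end{abstract}

\maketitle

\section{Introduction and main results}

The extremal central sections of the regular simplex are now known. Webb \cite{W} proved that the largest ones contain all but two of the vertices; this is the counterpart of Ball's theorem \cite{B} for the cube. Ambrus and G\'argy\'an \cite{AG} recently proved that the smallest ones are parallel to a facet.

For hyperplanes at a prescribed distance $t>0$ from the centroid, the maximum has been found only near the two ends of the range of $t$. Following work on the cube \cite{MSZZ} and on the cross-polytope \cite{LT}, K\"onig \cite[Theorem 1.1]{K1} showed that hyperplanes parallel to a facet are maximal if $n\ge3$ and $t>\sqrt{\frac{n-1}{2(n+1)}}$. In \cite{K2} he lowered this bound to $\sqrt{\frac{n-2}{3(n+1)}}$ for $n\ge5$, treated the same range for $n=4$, and solved the problem for all $t$ when $n=2,3$. Distances up to the inradius $1/\sqrt{n(n+1)}$ are treated by Dirksen \cite[Section 3.1]{D}. Brazitikos and Pandis \cite[Theorem 4.1]{BP} gave another proof for $t<1/\sqrt{(n+1)(2n+1)}$. For large $n$, this leaves essentially the interval $\frac1n<t<\frac1{\sqrt3}$. We settle all remaining cases.

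We need some notation. Put $N=n+1$ and
\[
\Delta^n=\Big\{x\in\R^N \ \Big|\ x_j\ge0,\ \sum x_j=1\Big\},\qquad
\mathcal S=\Big\{a\in\R^N\ \Big|\ \sum a_j=0,\ \sum a_j^2=1\Big\}.
\]
For $a\in\mathcal S$ and $t\ge0$, the hyperplane $H_t(a)=\{x\mid\langle a,x\rangle=t\}$ has distance $t$ from the centroid. Let
\[
A(a,t)=\vol_{n-1}(H_t(a)\cap\Delta^n).
\]
We call $a$ \emph{maximal} at distance $t$ if it maximizes $A(\cdot,t)$ on $\mathcal S$. Directions which differ by a permutation of coordinates are identified, and $u^{[k]}$ stands for $k$ coordinates equal to $u$.

For $1\le k\le n$ and $m=N-k$, the direction from the centroid of $\Delta^n$ to the centroid of a face with $k$ vertices is
\[
a^{(k)}=\big(u_k^{[k]},w_k^{[m]}\big),\qquad u_k=\sqrt{\tfrac m{kN}},\quad w_k=-\sqrt{\tfrac k{mN}} .
\]
Thus $a^{(1)}$ points to a vertex; it is called $a^{(n)}$ in \cite{K1}. By \cite[Proposition 2.2]{K2}, for $0\le t<u_k$,
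\begin{equation}\label{Ak}
A_k(t):=A(a^{(k)},t)=\frac{\sqrt N}{\Gamma(k)\Gamma(m)}\,\frac{(t-w_k)^{k-1}(u_k-t)^{m-1}}{(u_k-w_k)^n},
\end{equation}
and $A_k(t)=0$ for $t>u_k$. We also need the directions
\[
b(s)=\big(s^{[n-1]},b_+,b_-\big)\in\mathcal S,\qquad b_\pm=-\tfrac{n-1}2\,s\pm\tfrac12\sqrt{2-(n^2-1)s^2},
\]
which join $a^{(n)}=b(u_n)$ to $a^{(n-1)}=b(u_{n-1})$. For $u_n<t<s<u_{n-1}$, formula \eqref{vol} below gives
\begin{equation}\label{Ab}
A(b(s),t)=\frac{\sqrt N}{(n-1)!\,(b_+-b_-)}\left[\Big(\frac{t-b_-}{s-b_-}\Big)^{n-1}-\Big(\frac{t-b_+}{s-b_+}\Big)^{n-1}\right].
\end{equation}

The transition distances are defined as follows. Let $t_0=u_1=\sqrt{n/N}$ be the circumradius and $t_n=u_n=1/\sqrt{nN}$ the inradius. For $1\le k\le n-2$, let $t_k$ be the solution of
\[
A_k(t)=A_{k+1}(t),\qquad t_n<t<u_{k+1}.
\]
Finally, put
\[
t_{n-1}=\frac{2-(n-1)z_n}{(1+z_n)\sqrt{2(n^2-1)}},
\]
where $z_n$ is the smallest positive zero of
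\begin{equation}\label{cubic}
\tbinom{n-1}3z^3-3\tbinom{n-1}2z^2+3(n-1)z-1 .
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$. The numbers $t_k$ exist, are unique, and satisfy $t_n<t_{n-1}<\dots<t_1<t_0$.

\noindent{\rm(a)} If $0\le t\le t_n$, then $a$ is maximal if and only if $H_t(a)$ contains at least $n-1$ vertices of $\Delta^n$. The maximum is $\frac{\sqrt{n+1}}{(n-1)!}\big(2-(n^2-1)t^2\big)^{-1/2}$.

\noindent{\rm(b)} If $t_n<t<t_{n-1}$, the function \eqref{Ab} attains its maximum on $t<s<u_{n-1}$ at exactly one point $s$, and $b(s)$ is the only maximal direction.

\noindent{\rm(c)} If $t_{n-1}\le t<t_0$, the maximal directions are exactly the $a^{(k)}$ with $1\le k\le n-1$ and $t_k\le t\le t_{k-1}$.
\end{theorem}

This gives the optimal range in K\"onig's theorem.

\begin{corollary}\label{cor}
Let $n\ge2$ and $0\le t<t_0$. The inequality
\[
A(a,t)\le A(a^{(1)},t)=\frac{\sqrt{n+1}}{(n-1)!}\Big(\frac n{n+1}\Big)^{n/2}\Big(\sqrt{\frac n{n+1}}-t\Big)^{n-1}
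\]
holds for all $a\in\mathcal S$ if and only if $t\ge t_1$. For these $t$, the direction $a^{(1)}$ also maximizes $\vol_n\{x\in\Delta^n\mid\langle a,x\rangle\ge t\}$. As $n\to\infty$, $nt_1$ tends to the solution $c\simeq2.6363$ of $\exp(1+(\sqrt2-1)c)=2(\sqrt2+c)$, $c>1$.
\end{corollary}

\begin{remark}
The bound in (a) is not new; we prove it because this takes only a few lines. The crossing point of $A_1$ and $A_2$ and the constant $c$ were computed in \cite[Section 2]{K2}. What is new in the corollary is that no other direction does better. For $n=2$ we get $t_1=\frac5{4\sqrt6}$, and for $n=3$ we get $t_2=\frac{1+\sqrt6}{10}$ and $t_1\simeq0.4357$, in agreement with \cite{K1,K2}. For $n=4$, the numbers $t_4,\dots,t_1$ are approximately $0.2236$, $0.2623$, $0.3162$, $0.3877$.
\end{remark}

The proof uses Lagrange multipliers, as in \cite{K1,K2}. Several of its steps have predecessors for $t=0$. Brazitikos and Pandis \cite{BP} computed the Hessian at a critical point explicitly. Ambrus and G\'argy\'an \cite{AG} showed that critical directions have at most three different non-zero coordinates. They also studied curves of such directions through an explicit function which gives the sign of the second derivative at critical points. In Section 2 we obtain the Hessian and the reduction to three values for all $t$ from one interpolation identity. The main work is in Section 3, where we exclude maxima with three different coordinates on all such curves but one. Section 4 compares the directions $a^{(k)}$.

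\section{Critical sections of the simplex}

Let $\phi(y)=\max(y,0)^{N-2}$. For $x\in\R^N$ with at least two non-zero coordinates put
\[
F(x)=\frac1{2\pi}\int_\R\prod_{j=1}^N\frac1{1+ix_js}\,ds=[x_1,\dots,x_N]\phi ,
\]
where the brackets denote a divided difference. For distinct $x_j$ it equals $\sum_j\phi(x_j)/\prod_{l\ne j}(x_j-x_l)$. The equality of the two expressions and the formula
\begin{equation}\label{vol}
A(a,t)=\frac{\sqrt N}{(n-1)!}\,F(a-t\one),\qquad\one=(1,\dots,1),
\end{equation}
are in \cite[Corollary 2.4]{D}; see also \cite[Proposition 2.1]{K2}. The integral shows that $F$ is even and continuous, and that deleting a zero coordinate does not change it. It is analytic in the non-zero coordinates, and it is $C^1$ near any vector with at least three non-zero coordinates. Moreover, $F(x)>0$ if and only if $x$ has coordinates of both signs.

Let $p_j$ and $e_j$ be the power sums and the elementary symmetric polynomials of $x$. The vectors $x=a-t\one$ form the sphere $M$ on which $S:=-p_1=Nt$ and $p_2=1+Nt^2$ are fixed. On $M$, the constant $2e_2=S^2-p_2$ has the sign of $t-t_n$. In Sections 2 and 3 we allow arbitrary $N\ge3$, $S\ge0$ and $p_2>S^2/N$ in the definition of $M$; this only amounts to a rescaling. We will use
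\begin{equation}\label{Q}
Q:=p_2^2+Sp_3=-\sum_{i<j}x_ix_j(x_i-x_j)^2=4e_2^2-S^2e_2+3Se_3 .
\end{equation}
The multiplicity of a value $c$ among the coordinates of $x$ is denoted by $k_c$.

\begin{proposition}\label{crit}
Let $x\in M$ have coordinates of both signs, at least three of them non-zero. Suppose that $\partial_jF(x)=\lambda+\mu x_j$ for all $j$. Then there is a polynomial $\ell(y)=3\mu y+\ell_0$, not identically zero, with the following properties.

\noindent{\rm(i)} $\ell_0e_2=3\mu e_3$ and $\mu Q=2e_2F(x)$.

\noindent{\rm(ii)} $\ell$ has a zero strictly between any two different coordinates of the same sign. If some coordinate is zero, then $\ell(0)=0$.

\noindent{\rm(iii)} Consider a smooth curve in $M$ through $x$ which keeps the zero coordinates fixed and has velocity $\xi$ at $x$. The second derivative of $F$ along it at $x$ is
\[
-\sum_c\frac{\ell(c)}{(k_c+1)c}\Big[\Big(\sum_{x_j=c}\xi_j\Big)^2+\sum_{x_j=c}\xi_j^2\Big],
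\]
where $c$ runs over the non-zero values of the coordinates.
\end{proposition}

\begin{proof}
Let $p(y)=\prod_j(y-x_j)$, $g(y)=[x_1,\dots,x_N,y]\phi$ and $G(y)=g(y)-\lambda-\mu y$. Since $\partial_jF(x)=g(x_j)$, we have $G(x_j)=0$ for all $j$. By Newton's interpolation formula, $\phi-pg$ is a polynomial of the form $F(x)y^{N-1}+\cdots$. Hence $pG=\phi-H$ with a polynomial
\[
H(y)=\mu y^{N+1}+(\lambda+\mu S)y^N+(F(x)+\lambda S+\mu e_2)y^{N-1}+\cdots .
\]
The operator $L=y\frac d{dy}-(N-2)$ annihilates $\phi$, so $L(pG)=-LH$ for $y\ne0$.

At a coordinate $c\ne0$, the function $pG$ vanishes to order at least $k_c+1$. Thus $LH$ vanishes there to order at least $k_c$. If $0$ is a coordinate, then $pG$ and $\phi$ are $o(|y|^{k_0})$ at $0$, because $k_0\le N-3$. In this case $H$ and $LH$ vanish at $0$ to order at least $k_0+1$. It follows that
\begin{equation}\label{ode}
LH=\ell p,\qquad L(pG)=-\ell p,
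\end{equation}
where $\ell(y)=3\mu y+\ell_0$, and that $\ell(0)=0$ if $0$ is a coordinate.

Comparing the coefficients of $y^N$, $y^{N-1}$ and $y^{N-2}$ in $LH=\ell p$, we find
\[
\ell_0=2\lambda-\mu S,\qquad 2F(x)=(4e_2-S^2)\mu+S\ell_0,\qquad \ell_0e_2=3\mu e_3 .
\]
Together with \eqref{Q} this gives (i). Also $\ell\not\equiv0$, as $F(x)>0$. By \eqref{ode}, $(y^{2-N}pG)'=-y^{1-N}\ell p$. Rolle's theorem between consecutive coordinates of the same sign gives (ii).

The lowest order terms of \eqref{ode} at a coordinate $c\ne0$ yield
\begin{equation}\label{Gprime}
(k_c+1)\,c\,G'(c)=-\ell(c).
\end{equation}
For non-zero $x_i,x_j$ we have
\[
\partial_i\partial_jF=(1+\delta_{ij})[x_i,x_j]g=(1+\delta_{ij})(\mu+[x_i,x_j]G).
\]
Here $[x_i,x_j]G$ is $0$ if $x_i\ne x_j$, and is $G'(x_i)$ otherwise. Since $\sum\xi_j=0$, the terms with $\mu$ contribute $\mu|\xi|^2$ to the second derivative. The acceleration of the curve contributes $\sum(\lambda+\mu x_j)x_j''=-\mu|\xi|^2$. Now (iii) follows from \eqref{Gprime}.
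\end{proof}

If $e_2>0$, we put $y_0=-e_3/e_2$. At a critical point we then have $\ell(y)=3\mu(y-y_0)$.

\begin{proposition}\label{shape}
Let $x$ be a maximum point of $F$ on $M$ with coordinates of both signs.

\noindent{\rm(i)} If $e_2\le0$, then $x$ has only one positive or only one negative coordinate.

\noindent{\rm(ii)} If $e_2>0$, then $Q>0$, and $x$ has one of the forms
\[
(u^{[k]},w^{[m]}),\qquad(u^{[k]},v,w^{[m]}),\qquad(u^{[k]},0^{[l]},w^{[m]}),
\]
where $u>0>w$ and $u>v>w$. If $x$ has a zero coordinate, then $y_0=0$.
\end{proposition}

\begin{proof}
If a value $c\ne0$ is repeated, we can split two of its copies, and Proposition \ref{crit}(iii) shows that $\ell(c)/c\ge0$. Together with Proposition \ref{crit}(ii), this has the following consequence. If there are two positive coordinates, then $\ell\ge0$ at some positive point. If there are two negative coordinates, then $\ell\le0$ at some negative point. When both hold, $\mu>0$, because $\ell\not\equiv0$.

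(i) Here $S^2\le p_2$ and $|p_3|<p_2^{3/2}$, so $Q>0$. If $x$ had two coordinates of each sign, then $\mu Q=2e_2F\le0$ would contradict $\mu>0$.

(ii) As $S^2>p_2$, there are at least two negative coordinates. We claim that $\mu>0$. It remains to check this when there is only one positive coordinate $x_1=u$. Then
\begin{equation}\label{onepos}
F(x)=\frac{u^{N-2}}{\prod_{j\ge2}(u-x_j)},\qquad g(y)=\frac{F(x)}{u-y}\quad(y\le0).
\end{equation}
Thus $g$ is strictly increasing for $y\le0$, and $\mu>0$ unless $x_2=\dots=x_N$. In that case $Q>0$ by \eqref{Q}, and again $\mu>0$. This proves the claim, and $Q>0$ follows from Proposition \ref{crit}(i).

The only zero of $\ell$ is $y_0$. If $x$ has a zero coordinate, Proposition \ref{crit}(ii) shows that $y_0=0$ and that $x$ has the third form. Otherwise it shows that there are at most three different values. If there are three, say $u>v>w$, then $y_0$ lies between $v$ and the other value of the same sign. Hence $\ell(v)/v<0$, and $v$ is not repeated.
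\end{proof}

\noindent{\it Proof of Theorem \ref{main}}(a).
The function $A(\cdot,t)$ is upper semicontinuous, so it attains its maximum. Let $a$ be maximal and $x=a-t\one$. If $x$ has only one non-zero coordinate, then $t=t_n$ and the section is a facet. Its volume $\sqrt n/(n-1)!$ is the stated value.

Otherwise, by Proposition \ref{shape}(i), $x$ or $-x$ has exactly one positive coordinate $u$. Let $\beta$ be the sum of the absolute values of the other coordinates. Then $(u-\beta)^2=S^2$, and \eqref{onepos} gives
\[
F(x)\le\frac1{u+\beta}=\frac1{\sqrt{2u^2+2\beta^2-S^2}}\le\frac1{\sqrt{2p_2-S^2}}=\frac1{\sqrt{2-(n^2-1)t^2}} .
\]
Equality holds exactly when $x$ has only two non-zero coordinates. Their product is $e_2$. So such vectors exist for $t<t_n$, and for $t=t_n$ they are replaced by the facets. \hfill$\Box$

\section{Directions with three different coordinates}

In this section $e_2>0$. Fix $k,m\ge1$ with $k+m+1=N$. For $0\le\theta\le1$, let
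\[
x(\theta)=(u^{[k]},v,w^{[m]})\in M,\qquad u>w,\quad v=\theta u+(1-\theta)w,
\]
and let $f(\theta)=F(x(\theta))$. This analytic arc runs from $a^{(k)}-t\one$ to $a^{(k+1)}-t\one$.

Put $q(y)=(y-u)(y-v)(y-w)$. Sums over $y$ are taken over $u,v,w$, with multiplicities $k_y=k,1,m$. For $0<\theta<1$, the sums $\sum_yy^j/q'(y)$ equal $0,0,1$ for $j=0,1,2$. We may therefore use a parameter, increasing with $\theta$, whose derivative (denoted by a dot) satisfies
\begin{equation}\label{dot}
\dot y=-\frac1{k_yq'(y)}\quad(y=u,v,w),\qquad\dot p_3=-3,\qquad\dot e_3=-1,\qquad\dot Q=-3S .
\end{equation}
So $v$ increases along the arc, while $u$, $w$, $e_3$ and $Q$ decrease. The set $I=\{\theta\mid Q>0\}$ is empty or an interval containing $0$. On $I$ we have $u>0>w$, by \eqref{Q}.

For $\theta\in I$ define
\[
\omega(y)=p_2+Sy=\sum_jx_j(x_j-y),\qquad y^*=-\frac{(Np_2-S^2)\,uvw}Q,\qquad\Psi(\theta)=y^*-y_0 .
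\]
Note that $y^*$ has the sign of $v$, and that $\omega(u)$ and $\omega(v)$ are positive. The sums $\sum_jx_j^i\,\omega(x_j)$ equal $Np_2-S^2$, $0$, $Q$ for $i=0,1,2$. This gives the partial fraction expansion
\[
\sum_j\frac{x_j\,\omega(x_j)}{z-x_j}=\frac{Q\,(z-y^*)}{q(z)} .
\]
Indeed, the sums for $i=1,2$ show that the numerator is linear with leading coefficient $Q$, and its value at $z=0$ identifies $y^*$. Taking residues, and putting $z=-p_2/S$, we obtain
\begin{align}
k_y\,y\,\omega(y)\,q'(y)&=Q\,(y-y^*)\qquad(y=u,v,w),\label{res}\\
\omega(u)\,\omega(v)\,\omega(w)&=Q\,\omega(y^*).\label{prod}
\end{align}
By continuity these identities hold on all of $I$. In particular, $y^*=v$ at an endpoint of the arc.

\begin{proposition}\label{sign}
Let $\theta\in I$ with $v\ne0$. If $\theta\in\{0,1\}$, then $f'(\theta)=0$. Whenever $f'(\theta)=0$, the number $f''(\theta)$ has the same sign as $-v\,\Psi(\theta)$.
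\end{proposition}

\begin{proof}
At an endpoint there are only two values, so the Lagrange equations hold. At an interior point, $f'(\theta)=0$ means that $\sum_yg(y)/q'(y)=0$, and again they hold. In both cases $\mu>0$ by Proposition \ref{crit}(i).

At an endpoint the velocity is non-zero, and it is supported on the coordinates equal to $v=y^*$. By Proposition \ref{crit}(iii), $f''$ has the sign of $-\ell(v)/v=-3\mu\Psi/v$.

At an interior point the same formula gives
\begin{equation}\label{fdd}
\ddot f=-\sum_y\frac{\ell(y)}{k_y\,y\,q'(y)^2},\qquad\ell(y)=3\mu(y-y^*)+3\mu\Psi .
\end{equation}
By \eqref{res}, $\sum_y\frac{y-y^*}{k_yyq'(y)^2}=\frac1Q\sum_y\frac{\omega(y)}{q'(y)}=0$. Therefore
\[
\ddot f=-\frac{3\mu\Psi}{y^*}\sum_y\frac1{k_yq'(y)^2}. \qedhere
\]
\end{proof}

The next result determines the direction in which $\Psi$ can pass through zero. It is the key step of the proof.

\begin{proposition}\label{cross}
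Let $\theta\in I$ and $\Psi(\theta)=0$. In a neighborhood of $\theta$ in $I$, the function $\Psi$ is

\noindent{\rm(a)} strictly increasing, if $v\ge0$;

\noindent{\rm(b)} strictly increasing, if $v<0$ and $k,m\ge2$;

\noindent{\rm(c)} strictly decreasing, if $m=1$.
\end{proposition}

Part (b) needs an elementary inequality.

\begin{lemma}\label{poly}
Let $0<\e<1$, $\eta=1-\e$, $\sigma>0$, and let $m\ge2$ be real. Put
\begin{align*}
B&=\sigma^3+2\e\sigma^2-3\e^2\sigma-2m(1+\e)\sigma+2m(m+1),\\
P(m,\sigma)&=\big(\tfrac{36}7\eta+m-1\big)B-\eta\sigma(2\sigma+\e)(\sigma+3\e+2m).
\end{align*}
If $m=2$ or $\sigma\le m$, then $P(m,\sigma)>0$.
\end{lemma}

\begin{proof}
(1) Let $m=2$ and $\sigma=2+h$. Then $7P=C_3h^3+C_2h^2+C_1h+C_0$, where
\begin{align*}
C_3&=29-22\e,&C_2&=118-39\e-23\e^2,\\
C_1&=-48+52\e-70\e^2+129\e^3,&C_0&=6(30-58\e-8\e^2+43\e^3).
\end{align*}
We have $h>-2$, $C_3>0$ and $C_2-2C_3=60+5\e-23\e^2\ge42$. Hence $7P\ge42h^2+C_1h+C_0$, and it suffices to show that $C_1^2<168C_0$. With $\e=\frac34+d$,
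\begin{align*}
168C_0&=141.75+2583d+(89460+43344d)d^2,\\
C_1&=\tfrac{387}{64}+d\,\big(164.6875+220.25d+129d^2\big).
\end{align*}
For $-\frac34\le d\le0$ the last bracket lies in $[0,165]$, so $C_1^2\le37+165^2d^2$. Thus
\[
168C_0-C_1^2\ge104+2583d+29727d^2,
\]
and this quadratic has negative discriminant. For $0\le d\le\frac14$ we have $0<C_1\le6.05+228d$, which gives $168C_0-C_1^2\ge104-176d>0$.

(2) Let $m\ge\max(2,\sigma)$ and $\rho=m-\sigma$. Then
\[
B=\sigma^3+(2-3\e^2)\sigma+2\eta\sigma\rho+2\rho(1+\rho),\qquad\partial_mB=2\eta\sigma+2+4\rho .
\]
Using $m-1\ge\sigma-1$ and $2(m-1)\ge\sigma$, we get
\begin{align*}
\sigma^{-1}\partial_mP&\ge\sigma^2+3-3\e^2+\tfrac{72}7\eta^2+2\eta(\sigma-1)-2\eta(2\sigma+\e)\\
&=\sigma^2-2\eta\sigma+\tfrac{72}7\eta^2+\eta(1+\e)>0 .
\end{align*}
In view of (1), it remains to treat $m=\sigma\ge2$. There
\[
\sigma^{-1}P(\sigma,\sigma)=\big(\tfrac{36}7\eta+\sigma-1\big)(\sigma^2+2-3\e^2)-3\eta(2\sigma+\e)(\sigma+\e).
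\]
This is positive at $\sigma=2$ by (1). For $\sigma\ge2$, its derivative is at least
\[
\big(3\sigma^2-\tfrac{26}7\sigma\big)+(2-9\e+6\e^2)\ge\tfrac{32}7-\tfrac{11}8>0 . \qedhere
\]
\end{proof}

\noindent{\it Proof of Proposition \ref{cross}.}

(1) We differentiate $y^*$ logarithmically and use \eqref{dot} and \eqref{res}. This gives
\[
Q\dot y^*=3Sy^*-\sum_y\frac{Qy^*}{k_yyq'(y)}=3Sy^*+\sum_y\omega(y)-\sum_y\frac Q{k_yq'(y)} .
\]
Also $\dot y_0=1/e_2$ and $\sum_y1/q'(y)=0$. So in the interior of $I$, by continuity also where $v=0$, we have $Q\dot\Psi=J-K$ with
\begin{align*}
J&=3Sy^*+\sum_y\omega(y)+\frac{(k-1)Q}{k\,q'(u)}+\frac{(m-1)Q}{m\,q'(w)},\\
K&=Q/e_2=S^2-2p_2-3Sy_0 .
\end{align*}
The last equality is \eqref{Q}. The two fractions in $J$ are non-negative.

(2) Suppose that $v\ge0$. At $\theta$ we have $y_0=y^*\ge0$, $\omega(v)\ge p_2$ and $\omega(w)>0$. Since $p_3\le up_2$, we also have $Q\le p_2\,\omega(u)$. Therefore
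\[
3Sy^*+\sum_y\omega(y)>p_2+\omega(u)\ge2\sqrt Q .
\]
On the other hand, $K<S^2-p_2=2e_2$, so $K^2<2Q$. By continuity, $J>K$ near $\theta$. This proves (a).

(3) From now on $v<0$. This is automatic if $m=1$, since $e_2>0$ requires two negative coordinates. By homogeneity we may assume that $y^*=y_0=-1$ at $\theta$. Write
\[
w=-\alpha,\qquad v=-\beta,\qquad U=ku,\qquad W=\omega(-1)=p_2-S,\qquad\kappa=\frac{U-u}{1+u}.
\]
If $\theta=0$, then $\alpha=\beta=1$. If $\theta>0$, then \eqref{res} shows that $\beta<1$ and that $\omega(w)$ has the sign of $\alpha-1$. For $y\ne-1$, \eqref{res} reads
\[
\frac Q{k_yq'(y)}=Sy+\frac{Wy}{y+1}.
\]
Moreover, $\sum_y(k_y-1)y=-S-(u+v+w)$ and $K=S^2+S-2W$. Hence, at $\theta$,
\begin{equation}\label{JK}
J-K=W\Big(5+\kappa+\frac{(m-1)\alpha}{\alpha-1}\Big)-2S^2-S .
\end{equation}
If $m=1$, the fraction is to be omitted, and \eqref{JK} holds at $\theta=0$ as well. If $m\ge2$, we need $\alpha\ne1$, which is checked next.

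(4) Let $k,m\ge2$. If $\theta=0$, then $J\to\infty$ at $0$, because $q'(w)\to0$, and (b) follows. So let $\theta>0$.

The condition $y_0=-1$ says that the third elementary symmetric polynomial of $(x,-1)$ vanishes. Let $E_j$ be the elementary symmetric polynomials of $\zeta=(\alpha^{[m]},\beta,1)$. The condition becomes
\[
UE_2=E_3+\frac{U(U-u)}2\Big(E_1-\frac{U-2u}3\Big).
\]
Since $S>0$, we have $U<E_1$, and so $UE_2\ge E_3$. From $3E_3=\sum_{i<j}\zeta_i\zeta_j(E_1-\zeta_i-\zeta_j)$ we conclude that
\begin{equation}\label{Ulow}
3U\ge(m-2)\alpha+\beta+\min(\alpha,1).
\end{equation}
If $\alpha\le1$, then $0\ge\omega(w)=U(u+\alpha)-\beta(\alpha-\beta)$. This gives $U\le\alpha/4$, contradicting \eqref{Ulow}. Hence $\alpha>1$ and $\omega(w)>0$, and $W>0$ by \eqref{prod}. Now $U\ge\frac13$ and $u\le U/2$, so
\[
\kappa\ge\frac U{2+U}\ge\frac17 .
\]
If $m\ge3$, then \eqref{Ulow} also gives $U>\beta$, that is, $S<m\alpha$.

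We next bound $W$ from below. The vector $x'=(u^{[k]},-\beta)$ satisfies
\[
p_1(x')p_2(x')-p_3(x')=U\big((U-u)u-u\beta+\beta^2\big)\ge U(u^2-u\beta+\beta^2)>0 .
\]
For $x$, this means that $p_3\le(m\alpha-S)(p_2-m\alpha^2)-m\alpha^3$. In terms of power sums, the equation $e_3=e_2$ is $S^3+3S^2=3(S+1)p_2+2p_3$. Inserting the bound for $p_3$ and $p_2=W+S$, we get
\[
(S+3+2m\alpha)W\ge S^3+2S^2-3S-2m\alpha(\alpha+1)S+2m(m+1)\alpha^3 .
\]
With $\e=1/\alpha$ and $\sigma=S/\alpha$, this is $(\sigma+3\e+2m)W\ge\alpha^2B$. Lemma \ref{poly} now yields
\[
W\Big(5+\kappa+\frac{(m-1)\alpha}{\alpha-1}\Big)\ge W\Big(\frac{36}7+\frac{m-1}\eta\Big)>\alpha^2\sigma(2\sigma+\e)=2S^2+S .
\]
By \eqref{JK}, $J>K$. This proves (b).

(5) Let $m=1$. From $S^2>p_2>\alpha^2$ we get $U<\beta$, and so $\kappa<1$. Suppose that $J\ge K$ at $\theta$. Then $6W\ge2S^2+S$ by \eqref{JK}. Thus $W>0$, and $\omega(w)>0$ by \eqref{prod}, so that $\alpha\ge1$. Put
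\[
\Sigma=S^2/W,\qquad r=p_2/W=1+S/W,\qquad\rho_y=\omega(y)/W,\qquad z=\rho_w .
\]
Then
\[
0<z\le1\le\rho_v<r<\rho_u,\qquad r<\Sigma,\qquad2\Sigma+r\le7 .
\]
By \eqref{prod}, $Q=W^2\rho_u\rho_vz$. The equation $Q=e_2K$ therefore gives
\begin{equation}\label{m1}
2rz\le2\rho_u\rho_vz=(\Sigma-r)(\Sigma+r-3)\le(\Sigma-r)\frac{1+r}2\le\frac{(7-3r)(1+r)}4 .
\end{equation}
Multiplying \eqref{res} for $y=w$ by $S^3$, we obtain
\[
\Sigma(1-z)=(r-z)\Big(1-\frac z{\rho_u}\Big)\Big(1-\frac z{\rho_v}\Big)\le\frac{(r-z)^2}r .
\]
Hence $r(\Sigma-r)(1-z)\le z(r^2-2r+z)$. By \eqref{m1}, $\Sigma-r\ge4rz/(1+r)$, and it follows that
\[
z\,(4r^2+r+1)\ge r(2+5r-r^2).
\]
Combined with $8rz\le(7-3r)(1+r)$, this gives $4r^4+27r^3\le13r^2+11r+7$, which is false for $r>1$. Thus $J<K$, and (c) is proved. \hfill$\Box$

\begin{proposition}\label{reduce}
Let $e_2>0$, and let $x$ be a maximum point of $F$ on $M$ with $F(x)>0$. Then $x$ has only two different coordinates, or $x=(u^{[N-2]},v,w)$ with $u>0>v>w$ and $Q>0$.
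\end{proposition}

\begin{proof}
Suppose that $x$ has more than two different coordinates. If there are several zero coordinates, we delete all but one of them. This does not change $F$, $S$ or $p_2$, so it produces a maximum point in a lower dimension. By Proposition \ref{shape}, we then have $x=x(\theta_1)$ on one of the arcs, with $\theta_1\in I\cap(0,1)$. We must exclude three cases.

(1) Let $v\ge0$ at $\theta_1$. On $(\theta_1,1]$ we have $v>0$. So all $\omega(x_j)$ are positive there, and $Q=\sum_jx_j^2\omega(x_j)>0$.

We have $\Psi(\theta_1)\ge0$. This follows from Proposition \ref{sign} if $v>0$, and from $y^*=y_0=0$ if $v=0$. By Proposition \ref{cross}(a), $\Psi>0$ on $(\theta_1,1]$. Hence every critical point of $f$ in $(\theta_1,1]$, including the endpoint $1$, is a strict local maximum. But $f(\theta_1)$ is maximal, so the minimum of $f$ on $[\theta_1,1]$ is attained in $(\theta_1,1]$, at a critical point. This is a contradiction.

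(2) Let $v<0$ at $\theta_1$, and $k,m\ge2$. Then $v<0$ and $Q>0$ on $[0,\theta_1]$, and $\Psi(\theta_1)\le0$. By Proposition \ref{cross}(b), $\Psi<0$ on $[0,\theta_1)$. We obtain the same contradiction on $[0,\theta_1]$.

(3) Let $v<0$ at $\theta_1$, $k=1$ and $m\ge2$. Normalize so that $u-w=1$ at this point, and write $\theta=\theta_1$. From \eqref{onepos} and \eqref{Gprime} we find
\[
\mu=\frac{F(x)}{1-\theta},\qquad\frac{\ell(v)}v=-\frac{2\mu\theta}{1-\theta},\qquad\frac{\ell(w)}w=(m+1)\mu\theta .
\]
Since $\ell$ has slope $3\mu$, we have $\ell(v)-\ell(w)=3\mu\theta$ and $\ell(u)=\ell(w)+3\mu$. The first of these equations gives
\[
w=-\frac{3-\theta}{2+(m+1)(1-\theta)},\qquad u=\frac{m(1-\theta)}{2+(m+1)(1-\theta)} .
\]
Substituting into \eqref{fdd}, we get
\[
\ddot f=\frac\mu{m\,\theta(1-\theta)^3}\Big[(1-3\theta)^2+(m-2)(1+3\theta^2)\Big].
\]
This is positive unless $m=2$ and $\theta=\frac13$. In that case $x$ is a multiple of $(1,-1,-2,-2)$, where $F=\frac1{18}$. However, the vector with two coordinates $-1+\sqrt{3/2}$ and two coordinates $-1-\sqrt{3/2}$ has the same $S$ and $p_2$, and there $F=6^{-3/2}>\frac1{18}$.

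Only the case $v<0$, $m=1$ remains, and in this case no coordinate has been deleted.
\end{proof}

\section{Directions with two different coordinates}

Formula \eqref{Ak}, with $m=N-k$, defines $A_k(t)$ for all real $k\in[1,n]$ with $u_k>t$.

\begin{proposition}\label{two}
Let $t_n<t<t_0$.

\noindent{\rm(i)} For $k<l$, the ratio $A_k(t)/A_l(t)$ is strictly increasing in $t\in(t_n,u_l)$.

\noindent{\rm(ii)} Every critical point of $k\mapsto A_k(t)$ is a strict local maximum. Consequently, if $k$ is an integer and $A_k(t)\ge A_{k+1}(t)>0$, then $A_{k+1}(t),A_{k+2}(t),\dots$ decrease strictly as long as they are positive.
\end{proposition}

\begin{proof}
(1) Put $s=t\sqrt N>n^{-1/2}$, $\gamma=\sqrt{m/k}$ and $\delta=\gamma-1/\gamma$. We use $\delta$, which decreases in $k$, as the variable. Note that $|\delta|<\sqrt n$. Binet's second formula \cite[\S12.32]{WW} states that
\[
\Gamma(k)=\sqrt{2\pi}\,k^{k-1/2}e^{-k+\nu(k)},\qquad\nu(k)=2\int_0^\infty\frac{\arctan(y/k)}{e^{2\pi y}-1}\,dy .
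\]
With $Z(\delta)=\nu(k)+\nu(m)$, formula \eqref{Ak} becomes
\[
A_k(t)=C_N\,e^{-Z}(1+s\gamma)^{k-1}(1-s/\gamma)^{m-1},
\]
where $C_N$ depends only on $N$. Let
\[
D(\sigma)=(1+\sigma\gamma)(1-\sigma/\gamma)=1+\delta\sigma-\sigma^2,\qquad h(\sigma)=\frac\sigma{D(\sigma)},\qquad H=h(s).
\]
The derivative of $k\ln(1+\sigma\gamma)+m\ln(1-\sigma/\gamma)$ with respect to $\sigma$ is $-Nh(\sigma)$. Therefore
\[
\Lambda:=\ln A_k(t)=\ln C_N-Z-N\int_0^sh\,d\sigma-\ln D(s).
\]
Since $\partial_\delta h=-h^2$,
\[
\Lambda_\delta=-Z'+N\int_0^sh^2\,d\sigma-H,\qquad\Lambda_{\delta\delta}=-Z''-2N\int_0^sh^3\,d\sigma+H^2 .
\]
Also $h^2=\rho\,h'$, where $\rho(\sigma)=\sigma^2/(1+\sigma^2)$. Hence $\Lambda_{\delta s}=H^2(n-s^{-2})>0$, which proves (i).

(2) Let $E=(1+y^2/k^2)(1+y^2/m^2)$. Using $dk/d\delta=-2(km)^{3/2}/N^2$, we find
\[
Z'=\frac{4\delta}N\int_0^\infty\frac yE\,\frac{dy}{e^{2\pi y}-1},\qquad
Z''=\frac4N\int_0^\infty\frac yE\,\big(1-\delta\,\partial_\delta\ln E\big)\frac{dy}{e^{2\pi y}-1}.
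\]
For $k\le m$ we have
\[
\delta\,\partial_\delta\ln E\le\frac{2y^2}{k^2+y^2}\cdot\frac{2m(m-k)}{N^2}\le4y^2,
\]
and the same bound $4y^2$ holds for $k\ge m$ by symmetry. Moreover, $1-2y^2\le1/E\le1$. The integrals of $y$ and $y^3$ against $dy/(e^{2\pi y}-1)$ are $\frac1{24}$ and $\frac1{240}$. So $Z'$ has the sign of $\delta$, and
\begin{equation}\label{Z}
|Z'|\le\frac{|\delta|}{6N},\qquad Z''\ge\frac4N\Big(\frac1{24}-\frac6{240}\Big)>0 .
\end{equation}

(3) Suppose that $\Lambda_\delta=0$. Then $H^2=NH\int_0^sh^2\,d\sigma-HZ'$. Using $h^2=\rho h'$ and integrating by parts, we obtain
\[
\Lambda_{\delta\delta}=-Z''-HZ'-N\int_0^sh\,(H-h)\,\rho'\,d\sigma .
\]
The integral is positive, so $\Lambda_{\delta\delta}<0$ if $\delta\ge0$.

If $\delta<0$, then $s<\gamma<1$, and $D$ is decreasing on $[0,s]$. Thus $\sigma\le h(\sigma)\le H\sigma/s$. Also $\rho'(\sigma)\ge2\sigma/(1+s^2)^2$. The function $s^3/(1+s^2)^2$ increases on $[0,1]$ and $s>n^{-1/2}$, so by \eqref{Z}
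\[
N\int_0^sh\,(H-h)\,\rho'\,d\sigma\ge\frac{NHs^3}{6(1+s^2)^2}>\frac{H\sqrt n}{6N}\ge H|Z'| .
\]
Again $\Lambda_{\delta\delta}<0$. This proves (ii).
\end{proof}

\noindent{\it Proof of Theorem \ref{main}}(b) {\it and} (c).
Let $t_n<t<t_0$. The maximum is positive, and $A_n(t)=0$. By Proposition \ref{reduce}, a maximal direction is one of $a^{(1)},\dots,a^{(n-1)}$, or it corresponds to a point of $I\cap(0,1)$ on the \emph{last arc}, where $k=n-1$ and $m=1$. The last arc consists of the vectors $b(s)-t\one$.

(1) For $1\le k\le n-1$, let $\Psi_k$ be the value of $w-y_0=w+e_3/e_2$ at $x=a^{(k)}-t\one$. If $u_k>t$, this is $\Psi(0)$ for the arc starting at $x$. By Proposition \ref{sign}, $a^{(k)}$ can be maximal only if $\Psi_k\le0$. Since $w$ and $e_3$ decrease along every arc,
\begin{equation}\label{chain}
\Psi_1>\Psi_2>\dots>\Psi_{n-1}.
\end{equation}

We claim that $\Psi_{n-1}$ has the sign of $t_{n-1}-t$. Let $x=a^{(n-1)}-t\one$. Then $e_2\Psi_{n-1}=e_3+we_2$ is the third elementary symmetric polynomial of $(x,w)\in\R^{N+1}$. Its derivative with respect to $t$ is $-n(e_2+S|w|)$, which is negative for $t\ge t_n$. At $t=t_n$ its value is $e_3=(p_3+p_2^{3/2})/3>0$.

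Write $x=|w|\,(z^{[n-1]},-1,-1)$. Then $e_3+we_2$ is $|w|^3$ times the polynomial \eqref{cubic}, and
\[
t=\frac{2-(n-1)z}{(1+z)\sqrt{2(n^2-1)}} .
\]
As $t$ decreases from $u_{n-1}$ to $t_n$, the number $z$ increases from $0$, where \eqref{cubic} is negative. So the sign changes exactly at $z=z_n$. This proves the claim and shows that $t_n<t_{n-1}<u_{n-1}$.

(2) On the last arc we have $v<0$ throughout $I$. By Proposition \ref{cross}(c),
\begin{equation}\label{once}
\Psi(\theta)\le0\quad\text{implies}\quad\Psi<0\ \text{ on }I\cap(\theta,1].
\end{equation}
Let $t<t_{n-1}$. By (1), no $a^{(k)}$ is maximal, so all maximal directions come from $I\cap(0,1)$ on the last arc. Suppose that there are two, $\theta_1<\theta_2$. Then $\Psi(\theta_1)\le0$. By \eqref{once} and Proposition \ref{sign}, all critical points of $f$ in $(\theta_1,\theta_2)$ are strict local maxima. This is impossible, since the minimum of $f$ on $[\theta_1,\theta_2]$ is attained at an interior point. Part (b) follows.

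(3) Let $t>t_{n-1}$. If $I$ is non-empty on the last arc, then $\Psi<0$ on $I$ by (1) and \eqref{once}. All critical points of $f$ in $I$, including $0$, are then strict local maxima. Hence $f$ is strictly decreasing on $I$.

Letting $t\searrow t_{n-1}$, we see that $f$ is non-increasing on $I$ for $t=t_{n-1}$. In this case any critical point in $I\setminus\{0\}$ would be a strict local maximum by \eqref{once}, so there is none. Thus for $t\ge t_{n-1}$ every maximal direction is one of $a^{(1)},\dots,a^{(n-1)}$.

(4) At $t=t_{n-1}$, the inequalities \eqref{chain} show that $a^{(n-1)}$ is the only maximal direction. By Proposition \ref{two}(ii),
\[
A_1(t_{n-1})<A_2(t_{n-1})<\dots<A_{n-1}(t_{n-1}).
\]
For $k\le n-2$, the ratio $A_k/A_{k+1}$ is strictly increasing on $(t_n,u_{k+1})$ and tends to $\infty$ at $u_{k+1}$. Hence $t_k$ exists, is unique and exceeds $t_{n-1}$. Moreover, $A_k<A_{k+1}$ on $(t_n,t_k)$ and $A_k>A_{k+1}$ on $(t_k,u_k)$.

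If $k\le n-3$, Proposition \ref{two}(ii) gives $A_{k+1}(t_k)>A_{k+2}(t_k)$, and therefore $t_k>t_{k+1}$. So the $t_k$ are ordered as stated. For $t_k<t<t_{k-1}$ we conclude that
\[
A_1(t)<\dots<A_k(t)>A_{k+1}(t)\ge\dots\ge A_n(t).
\]
At $t=t_k$ with $k\le n-2$, the largest value is shared by $A_k$ and $A_{k+1}$ only. This proves (c). \hfill$\Box$

\medskip
\noindent{\it Proof of Corollary \ref{cor}.}
The first statement is contained in Theorem \ref{main}; note that $H_t(a^{(1)})$ contains no vertex for $0\le t<t_0$. The second follows by integrating $A(a,\cdot)$ over $[t,t_0]$. Finally, by \eqref{Ak}, for fixed $\sigma>1$,
\[
\lim_{n\to\infty}\frac{A_1(\sigma/n)}{A_2(\sigma/n)}=\frac{\exp(1+(\sqrt2-1)\sigma)}{2(\sqrt2+\sigma)} .
\]
The limit is strictly increasing for $\sigma>1$ and equals $1$ at $\sigma=c$. By Proposition \ref{two}(i), $nt_1\to c$. \hfill$\Box$

\end{document}
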